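\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\ez}{\epsilon}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Serrin's overdetermined problem beyond bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli and Zhang proved Serrin's theorem for sets of finite perimeter whose maximal boundary density $\Theta$ is bounded. We show that it is enough to have $\Theta\in L^{\frac{n-2}{n-1}}$ if $n\ge3$, and $\log\Theta\in L^1$ if $n=2$. For domains bounded by continuous graphs, no density assumption is needed when $n=2$, and $\log\Theta\in L^1$ suffices when $n=3$.

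We also show that every bounded smooth domain is a limit of homeomorphic domains in which the weak problem is solvable. As a consequence, both logarithmic conditions fail with weak $L^1$ in place of $L^1$, and Serrin's theorem holds for star-shaped domains in $\R^3$ with continuous $W^{1,q}$ radial function if and only if $q>1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $\mathbf c>0$. Serrin's problem asks for the bounded domains $\Omega\subset\R^n$ in which one can solve
\begin{equation}\label{serrin}
\Delta u=-1\ \text{ in }\Omega,\qquad u=0\ \text{ and }\ \partial_\nu u=\mathbf c\ \text{ on }\partial\Omega,
\end{equation}
where $\nu$ is the inner normal. If $\Omega$ is only a set of finite perimeter and positive volume, with reduced boundary $\partial^*\Omega$, we write $\sigma=\Hn|_{\partial^*\Omega}$ and read \eqref{serrin} as
\begin{equation}\label{weak}
u\in W^{1,2}(\R^n),\qquad u=0\ \text{ a.e. in }\R^n\setminus\Omega,\qquad \Delta u=\mathbf c\,\sigma-\mathbf 1_\Omega\,dx .
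\end{equation}
We study how the rigidity of \eqref{weak} depends on the \emph{maximal density}
\[
\Theta(x)=\sup_{r>0}\frac{\sigma(B_r(x))}{r^{n-1}},
\]
which is finite at every point of $\partial^*\Omega$.

\subsection{Serrin's Theorem in rough domains}
Serrin \cite{S} and Weinberger \cite{We} showed that balls are the only $C^2$ domains in which \eqref{serrin} is solvable. Less regular domains were considered in \cite{V,P}. Our starting point is the following theorem of Figalli and Zhang.

\begin{thm}[\cite{FZ1}]\label{FZ}
Let $\Omega$ be a bounded indecomposable set of finite perimeter with $\Theta\in L^\infty(\sigma)$. Then \eqref{weak} has a solution if and only if, up to a translation and a null set,
\begin{equation}\label{ball}
\Omega=B_{n\mathbf c},\qquad\text{and in that case}\qquad u(x)=\frac{(n^2\mathbf c^2-|x|^2)_+}{2n}.
\end{equation}
\end{thm}

This covers Lipschitz domains, for which other proofs were later given in \cite{DZ,DR}. An anisotropic version, under stronger assumptions on the boundary, is in \cite{FZ2}. Bounded density is also the hypothesis of the symmetry theorem of Lewis and Vogel for harmonic measure \cite{LV2}.

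\subsection{Domains with unbounded density}
Zhang \cite{Z} proved that the density assumption cannot simply be dropped. His planar counterexamples are non-Smirnov Jordan domains, built from the construction of \cite{DSS}; by \cite{DHN}, they are not critical points of the torsional rigidity. His counterexamples for $n\ge3$ are axially symmetric and homeomorphic to $\mathbb B^2\times\mathbb S^{n-2}$. He also proved rigidity for planar Jordan domains in the Smirnov class. For $n\ge3$, and for planar sets of arbitrary topology, bounded density has remained, to our knowledge, the weakest known geometric hypothesis.

\subsection{Main results}
We replace the uniform bound by integrability of a power smaller than one.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded indecomposable set of finite perimeter such that
\begin{equation}\label{hyp}
\int\Theta^{\frac{n-2}{n-1}}\,d\sigma<\infty\quad\text{if }n\ge3,\qquad\qquad \int\log\Theta\,d\sigma<\infty\quad\text{if }n=2 .
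\end{equation}
Then \eqref{weak} has a solution if and only if, up to a translation and a null set, \eqref{ball} holds.
\end{thm}

We call a bounded connected open set $\Omega$ a \emph{graph domain} if near each $x_0\in\partial\Omega$, after a rigid motion, it coincides either with $\{x_n>\gamma(x')\}$ or with $\{|x|<\gamma(x/|x|)\}$, where $\gamma$ is continuous and, in the second case, $x_0\neq0$. It is \emph{of class $W^{1,q}$} if the functions $\gamma$ can be taken in $W^{1,q}$.

\begin{thm}\label{graph}
Let $\Omega\subset\R^n$ be a graph domain of finite perimeter in which \eqref{weak} has a solution. Then $\Omega$ is a ball in each of the following cases:
\begin{enumerate}
\item[(1)] $n=2$;
\item[(2)] $n=3$ and $\log\Theta\in L^1(\sigma)$, in particular if $\Omega$ is of class $W^{1,q}$ for some $q>1$;
\item[(3)] $n\ge4$ and $\Omega$ is of class $W^{1,q}$ with $q=2-\frac1{n-1}$.
\end{enumerate}
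\end{thm}

In the opposite direction, weak solutions are abundant. For a bounded smooth domain $D$, let $u_D$ be the solution of $\Delta u_D=-1$ in $D$, $u_D=0$ on $\partial D$, extended by zero. We say that $D$ is \emph{strictly star-shaped} if $x\cdot\nu<0$ on $\partial D$.

\begin{thm}\label{flex}
Let $D\subset\R^n$ be a bounded smooth domain, let $0<\mathbf c<\min_{\partial D}|\nabla u_D|$ and $\ez>0$, and let $\psi:(0,\infty)\to[1,\infty)$ satisfy $\psi(r)\to\infty$ as $r\to0$. There is a homeomorphism $\Psi$ of $\R^n$ with $|\Psi-{\rm id}|\le\ez$ such that $\Omega=\Psi(D)$ has finite perimeter, $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$, problem \eqref{weak} has a continuous solution $u\in W^{1,2}_0(\Omega)$, and, for some $A>0$,
\begin{align}
\sigma(B_r(x))&\le A\,\psi(r)\,r^{n-1}&&\text{for all }x\in\partial\Omega,\ r>0,\label{gauge}\\
\sigma(\{\Theta>\lambda\})&\le A/\log\lambda&&\text{for all }\lambda\ge2.\label{weakL1}
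\end{align}
If $n\ge3$, one can also require either one of the following, with $p=p(n)>0$:
\begin{enumerate}
\item[(a)] $\sigma(\{\Theta>\lambda\})\le A\lambda^{-p}$ for all $\lambda\ge2$;
\item[(b)] provided $D$ is strictly star-shaped, $\Omega=\{r\theta:\theta\in\Sph,\ 0\le r<R(\theta)\}$, where $R\in W^{1,1}(\Sph)$ is positive and $|R(\theta)-R(\theta')|\le A|\theta-\theta'|\,\psi(|\theta-\theta'|)$.
\end{enumerate}
If $n\ge4$, one can require {\rm(a)} and {\rm(b)} together, with $R\in W^{1,1+p}(\Sph)$.
\end{thm}

\begin{rem}[Sharpness]
If $D$ is not a ball and $\ez$ is small, then $\Omega$ is not a ball. So there are counterexamples with the topology of any smooth domain, including that of the ball. Moreover:
\begin{itemize}
\item The condition $\log\Theta\in L^1$, in Theorem~\ref{main} for $n=2$ and in Theorem~\ref{graph}(2), cannot be relaxed to $\log\Theta\in L^{1,\infty}$.
\item The range $q>1$ in Theorem~\ref{graph}(2) is optimal, and Theorem~\ref{graph}(1) fails for every $n\ge3$.
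\item A logarithmic condition does not suffice for general sets when $n\ge3$, nor for graph domains when $n\ge4$.
\item By \eqref{gauge}, no factor $\psi(r)\to\infty$ can be inserted in the uniform density bound. Likewise, for $n\ge3$ rigidity holds for Lipschitz radial functions, but fails for some $R\in\bigcap_{\alpha<1}C^{0,\alpha}$.
\end{itemize}
\end{rem}

\begin{rem}[What remains open]
For $n\ge3$ we do not determine the critical exponent in \eqref{hyp}: we only show that it lies in $(0,\frac{n-2}{n-1}]$. Similarly, for $n\ge4$ the critical Sobolev exponent lies in $(1,2-\frac1{n-1}]$. The examples in (b) are graphs in polar coordinates, and we do not claim that they are locally Cartesian graphs.
\end{rem}

\begin{rem}[Methods]
We prove Theorems~\ref{main} and~\ref{graph} by showing that $u$ is Lipschitz, after which Theorem~\ref{FZ} applies. The exponent $\frac{n-2}{n-1}$ is that of Stein and Weiss \cite{SW}. The new ingredients are the estimate of Proposition~\ref{tail}, valid for every solution of \eqref{weak}, and the three-dimensional inequality of Lemma~\ref{3d}.

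The idea of adding oscillations to the boundary where the gradient is too large goes back to Keldysh and Lavrentiev \cite{KL} and to the pseudospheres of Lewis and Vogel \cite{LV1}. The negative drift in Lemma~\ref{cell} is a periodic version of a phenomenon found by Wolff \cite{Wo}. We organize the iteration like a Nash--Kuiper scheme. It yields the convergence of perimeters, which is singled out in \cite{Z} as the obstacle to such a construction.
\end{rem}

Section~\ref{sec:prelim} contains the estimates valid for all weak solutions. Theorems~\ref{main}, \ref{graph}, and~\ref{flex} are proved in Sections~\ref{sec:proof}, \ref{sec:graph}, and~\ref{sec:flex}, respectively. By scaling, we assume from now on that $\mathbf c=1$.

\section{Preliminary results}\label{sec:prelim}

We refer to \cite{M} for sets of finite perimeter, and write $P(\Omega)=\sigma(\R^n)$. Let $\omega_k$ be the volume of the unit ball of $\R^k$, and set
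\[
\Theta_\rho(x)=\sup_{0<r\le\rho}r^{1-n}\sigma(B_r(x)).
\]
At each $y\in\partial^*\Omega$ the set $\Omega$ has density $1/2$, and $\Theta_\rho(y)\downarrow\omega_{n-1}$ as $\rho\downarrow0$. A set is indecomposable if it cannot be split into two sets of positive volume whose perimeters add up to its own. Connected open sets of finite perimeter are indecomposable \cite{ACMM}.

In this section $\Omega$ is any bounded set of finite perimeter and $u$ solves \eqref{weak}. Since $u+|x|^2/2n$ is subharmonic, $u$ has an upper semicontinuous representative which equals the limit of its averages at every point. We always use this representative. We do not assume that $u$ is continuous, or that $\Omega$ is equivalent to an open set.

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item[(1)] $u$ is bounded and nonnegative, and vanishes on $\partial^*\Omega$. For every bounded Lipschitz $\beta:\R\to\R$ and $\eta\in C^\infty_c(\R^n)$,
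\begin{equation}\label{test}
\int\nabla u\cdot\nabla\big(\eta\beta(u)\big)\,dx=\int_\Omega\eta\beta(u)\,dx-\beta(0)\int\eta\,d\sigma .
\end{equation}
\item[(2)] If $y\in\partial^*\Omega$ and $0<r\le4$, then $\sup_{B_r(y)}u\le C(n)\,r\,\Theta_{2r}(y)$.
\item[(3)] If $t>0$ and $W\ge0$ is continuous and subharmonic in a neighborhood of the compact set $\{u\ge t\}$, then
\[
\int_{\{u>2t\}}W\,dx\le\frac1t\int_{\{t<u<2t\}}W|\nabla u|^2\,dx .
\]
\item[(4)] If $\nabla u\in L^\infty(\R^n)$, then $\Theta$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in\partial^*\Omega$ and let $m(r)$ be the mean of $u$ over $\partial B_r(y)$. Then
\begin{equation}\label{mean}
m'(r)=\frac{\Delta u(B_r(y))}{n\omega_nr^{n-1}}
\end{equation}
is bounded near $r=0$, so $u(y)$ is finite. Upper semicontinuity and convergence of the averages imply that $y$ is a Lebesgue point of $u$. As $\R^n\setminus\Omega$ has density $1/2$ at $y$, we get $u(y)=0$. Hence the mollifications of $\eta\beta(u)$ converge boundedly to $\eta\beta(0)$ on $\partial^*\Omega$, and testing \eqref{weak} with them gives \eqref{test}. For $\beta(s)=\arctan(\max\{-s,0\})$ and $\eta=1$ near $\overline\Omega$, we find $\int_\Omega\beta(u)\le0$, so $u\ge0$. Being upper semicontinuous with compact support, $u$ is bounded. This proves (1).

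By \eqref{mean}, the mean of $u$ over $B_{2r}(y)$ is at most $Cr\Theta_{2r}(y)$. Since $u\ge0$ and $\Delta u\ge-1$, it follows that $u\le Cr\Theta_{2r}(y)+Cr^2$ in $B_r(y)$. This gives (2), because $\Theta_{2r}(y)\ge\omega_{n-1}$.

For (3), let $\beta(s)=\min\{1,(s-t)_+/t\}$ and $\chi(s)=\int_0^s\beta$. By \eqref{test},
\[
\Delta\chi(u)=t^{-1}\mathbf 1_{\{t<u<2t\}}|\nabla u|^2-\beta(u).
\]
The function $\chi(u)$ is nonnegative and supported in $\{u\ge t\}$. So the integral of the right-hand side against a mollification of $W$ is nonnegative, and (3) follows in the limit.

Finally, testing \eqref{weak} with a cutoff function gives $\sigma(B_r(x))\le C\|\nabla u\|_\infty r^{n-1}+Cr^n$. As $\sigma$ is finite, (4) follows.
\end{proof}

The next estimate compares the distribution of $|\nabla u|$ near a level set with the distribution of the density on the boundary.

\begin{prop}\label{tail}
There is $K=K(n)\ge1$ such that, for $0<t\le1$ and $\lambda\ge K$,
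\begin{equation}\label{tail1}
\frac1t\int_{\{t<u<2t,\ |\nabla u|>\lambda\}}|\nabla u|^2\,dx\le K\sigma(\{K\Theta_{8t}>\lambda\}).
\end{equation}
Moreover, if $0\le\Delta v\le\sigma$ in $\R^n$ and $|v|\le M$ in $\{\dist(\cdot,\Omega)<5\}$, then there is $K'=K'(n,t,M)$ such that, for $\lambda\ge K'$,
\begin{equation}\label{tail2}
\int_{\{u>t,\ |\nabla v|>\lambda\}}|\nabla v|^2\,dx\le K'\sigma(\{K'\Theta>\lambda\}).
\end{equation}
\end{prop}

\begin{proof}
Fix $\Lambda\ge1$ and put $\rho=t/\Lambda$. Cover $\{u>t\}$ by balls $B$ of radius $\rho$, centered in $\{u>t\}$, such that the concentric balls $4B$ have overlap at most $C(n)$. If $y\in\partial^*\Omega\cap4B$, Lemma~\ref{basic}(2) gives $t<C\rho\,\Theta_{8\rho}(y)$. Therefore
\begin{equation}\label{sum}
\sum_B\sigma(4B)\le C\sigma(\{C\Theta_{8t}>\Lambda\}).
\end{equation}
To obtain \eqref{tail1}, it is then enough to show that, for each $B$ and some $C_1=C_1(n)$,
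\begin{equation}\label{local}
\int_{B\cap\{u<2t,\ |\nabla u|>2C_1\Lambda\}}|\nabla u|^2\,dx\le Ct\,\sigma(4B).
\end{equation}
Let $w\ge0$ be the Green potential of $\sigma$ in $4B$. It satisfies the standard bounds
\begin{equation}\label{green}
\int_{4B}w\,dx\le C\rho^2\sigma(4B),\qquad\int_{\{w\le s\}}|\nabla w|^2\,dx\le s\,\sigma(4B)\quad\text{for }s>0 .
\end{equation}
The function $h=u+w$ is nonnegative and solves $\Delta h=-\mathbf 1_\Omega$ in $4B$.

Suppose first that $\inf_{2B}h\le4t$. Since $\rho^2\le t$, the Harnack inequality and the interior gradient estimate give $w\le h\le Ct$ and $|\nabla h|\le C_1\Lambda$ in $B$. Thus $|\nabla u|\le2|\nabla w|$ on the set in \eqref{local}, and \eqref{local} follows from the second bound in \eqref{green}.

Suppose now that $h>4t$ in $2B$. Then $w>t$ in $2B\cap\{u<3t\}$, so this set has volume at most $C\rho^2\sigma(4B)/t$. Let $\eta$ be a cutoff function between $B$ and $2B$. We apply \eqref{test} with $\eta^2$ and $\beta(s)=(3t-s_+)_+^2$. By Young's inequality,
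\[
\int\eta^2(3t-u)_+|\nabla u|^2\,dx\le9t^2\sigma(2B)+\int(3t-u)_+^3|\nabla\eta|^2\,dx\le Ct^2\sigma(4B),
\]
which again gives \eqref{local}.

For \eqref{tail2}, write $v=h-w$ in $4B$, where now $w$ is the Green potential of $\Delta v$ and $h$ is the least harmonic majorant of $v$. Then $|h|\le M$ and $w\le2M$. Hence $|\nabla h|\le CM\Lambda/t$ in $B$, and $\int_B|\nabla w|^2\le2M\sigma(4B)$. We conclude as in the first case, using \eqref{sum}.
\end{proof}

We call \emph{weight} a continuous nondecreasing function $\Phi:[0,\infty)\to[1,\infty)$ such that $\Phi(2s)\le C\Phi(s)$.

\begin{lem}\label{flux}
There is $K_0=K_0(n)\ge1$ with the following property. If $\Phi$ is a weight and $\Phi(\Theta)\in L^1(\sigma)$, then
\[
I(t):=\frac1t\int_{\{t<u<2t,\ |\nabla u|>K_0\}}\Phi(|\nabla u|)\,|\nabla u|^2\,dx
\]
is finite for $0<t\le1$, and $I(t)\to0$ as $t\to0$.
\end{lem}

\begin{proof}
Take $K_0=K(1+\omega_{n-1})$. For $s>K_0$ write $\Phi(s)=\Phi(K_0)+\int_{K_0}^sd\Phi(\lambda)$. By Fubini's theorem and \eqref{tail1},
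\[
I(t)\le K\int_{\{K\Theta_{8t}>K_0\}}\Phi(K\Theta)\,d\sigma .
\]
Since $\Theta_{8t}\to\omega_{n-1}$ on $\partial^*\Omega$, the claim follows by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $\varphi(s)=s^{\frac{n-2}{n-1}}$ if $n\ge3$, and $\varphi(s)=\log s$ if $n=2$. Then $\varphi(|\nabla v|)$ is subharmonic wherever $v$ is harmonic (see \cite{SW} for $n\ge3$). We would like to use this in Lemma~\ref{basic}(3), but the support of $\sigma$ could meet $\{u\ge t\}$. We therefore first discard the part of the boundary where $\Theta$ is large.

\begin{proof}[Proof of Theorem~\ref{main}]
The pair in \eqref{ball} solves \eqref{weak}. Conversely, let $u$ be a solution. By \eqref{hyp}, the weight $\Phi(s)=\varphi(e+s)$ satisfies $\Phi(\Theta)\in L^1(\sigma)$.

Let $\Gamma$ be the fundamental solution of $-\Delta$, and set
\[
v=-\Gamma*\sigma,\qquad \sigma_j=\sigma|_{\{\Theta\le j\}},\qquad v_j=-\Gamma*\sigma_j .
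\]
Since $u$ has compact support, $u=v+\Gamma*\mathbf 1_\Omega$. So $v$ is locally bounded and $|\nabla u-\nabla v|\le C_\Omega$. As $\Gamma$ is bounded below on bounded sets, the $v_j$ are locally bounded, uniformly in $j$. Also $\nabla v_j\to\nabla v$ a.e., because $|\nabla\Gamma|*\sigma<\infty$ a.e. Put $L=K_0+C_\Omega$ and
\[
W_j=\big(\varphi(|\nabla v_j|)-\varphi(L)\big)_+,\qquad W=\big(\varphi(|\nabla v|)-\varphi(L)\big)_+ .
\]

Fix $t\in(0,1]$. By Lemma~\ref{basic}(2), $\supp\sigma_j$ has positive distance from $\{u\ge t\}$. Hence $W_j$ is continuous and subharmonic near $\{u\ge t\}$, and
\begin{equation}\label{Wj}
\int_{\{u>2t\}}W_j\,dx\le\frac1t\int_{\{t<u<2t\}}W_j|\nabla u|^2\,dx .
\end{equation}
To let $j\to\infty$, note that
\[
W_j|\nabla u|^2\le\Phi(|\nabla u|)|\nabla u|^2+\Phi(|\nabla v_j|)|\nabla v_j|^2 .
\]
The first term is integrable on $\{t<u<2t\}$ by Lemma~\ref{flux}. The second is uniformly integrable there: by \eqref{tail2} and Fubini's theorem, for $\lambda\ge K'$,
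\[
\int_{\{u>t,\ |\nabla v_j|>\lambda\}}\Phi(|\nabla v_j|)|\nabla v_j|^2\,dx\le K'\int_{\{K'\Theta>\lambda\}}\Phi(K'\Theta)\,d\sigma ,
\]
where $K'$ does not depend on $j$. By Fatou's lemma and Vitali's theorem, \eqref{Wj} holds with $W$ in place of $W_j$.

Now $W=0$ where $|\nabla u|\le K_0$, and $W\le C\Phi(|\nabla u|)$. Thus $\int_{\{u>2t\}}W\le CI(t)$. Letting $t\to0$ and using Lemma~\ref{flux}, we get $W=0$ a.e. in $\{u>0\}$. Since $\nabla u=0$ a.e. in $\{u=0\}$, it follows that $\nabla u\in L^\infty(\R^n)$. By Lemma~\ref{basic}(4), Theorem~\ref{FZ} applies.
\end{proof}

\section{Extension to graph domains}\label{sec:graph}

In a graph domain one directional derivative of $u$ is locally bounded below. In dimensions two and three, this provides subharmonic functions of the gradient that grow more slowly than $\varphi$. In this section $\ee$ denotes one of the vector fields $\ee(x)=e_n$ and $\ee(x)=-x$.

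\begin{lem}\label{3d}
Let $h$ be harmonic in an open subset of $\R^3$, and assume that $w=\ee\cdot\nabla h>0$. Then
\[
\Delta\log\frac{|\nabla h|^3}{w^2}\ge-\frac6{|\ee|^2}.
\]
\end{lem}

\begin{proof}
At a given point, choose an orthonormal basis with $f_3=\nabla h/|\nabla h|$ and
\[
\ee=\frac w{|\nabla h|}(f_3+\tau f_1),\qquad\tau\in\R .
\]
The matrix $S=D^2h/|\nabla h|$ is symmetric and traceless, so
\begin{equation}\label{gauss}
\Delta\log|\nabla h|=|S|^2-2|Sf_3|^2=2(S_{12}^2-S_{11}S_{22}).
\end{equation}
Let $b=S(f_3+\tau f_1)\cdot(f_3-\tau f_1)=S_{33}-\tau^2S_{11}$. Then
\[
-S_{11}S_{22}=(1+\tau^2)S_{11}^2+bS_{11}\ge-\frac{b^2}{4(1+\tau^2)} .
\]
On the other hand, with $\kappa=0$ if $\ee=e_3$ and $\kappa=1$ if $\ee=-x$,
\[
\nabla\log w=S(f_3+\tau f_1)-\kappa\frac{\sqrt{1+\tau^2}}{|\ee|}f_3 .
\]
Writing $\alpha=|\nabla\log w|$, we get $|b|\le\sqrt{1+\tau^2}\,(\alpha+|\ee|^{-1})$. Since $w$ is harmonic, $\Delta\log w=-\alpha^2$. Therefore
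\[
\Delta\log\frac{|\nabla h|^3}{w^2}\ge2\alpha^2-\frac32\big(\alpha+|\ee|^{-1}\big)^2=\frac12\big(\alpha-3|\ee|^{-1}\big)^2-\frac6{|\ee|^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Suppose first that $\Omega$ is of class $W^{1,q}$ with $q>1$. In a chart, $\sigma$ is comparable to the image of the measure with density $J=1+|\nabla\gamma|$. In a slightly smaller chart we thus have $\Theta\le C\mathcal MJ$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. By the maximal theorem, $\Theta^{q-1}\in L^1(\sigma)$. So (3) follows from Theorem~\ref{main}, and the second assertion of (2) follows from the first.

It remains to treat $n=2$, and $n=3$ with $\log\Theta\in L^1(\sigma)$. The function $u$ is smooth and positive in $\Omega$. By Lemma~\ref{basic}(4) and Theorem~\ref{FZ}, it suffices to bound $\nabla u$ near each $x_0\in\partial\Omega$. Take $\ee=e_n$ in a Cartesian chart and $\ee=-x$ in a polar chart. The map $\pi_s(x)=x+s\,\ee(x)$ is a similarity, of ratio $\lambda_s=1$ or $\lambda_s=1-s$. All balls below are centered at $x_0$. We fix $R$ so small that $\ee\cdot\ee(x_0)\ge|\ee(x_0)|^2/2$ in $B_{4R}$ and that, for small $s>0$,
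\[
U_s:=B_{4R}\cap\pi_s^{-1}(\Omega)\supset B_{4R}\cap\overline\Omega .
\]

\smallskip\noindent\emph{Step 1: A one-sided bound.}
The function $z_s=u-\lambda_s^{-2}u\circ\pi_s$ satisfies $\Delta z_s=\sigma-\mathbf 1_\Omega+1\ge0$ in $U_s$, and $z_s\le0$ in $B_{4R}\setminus\overline\Omega$. These two open sets cover $B_{4R}$, so $(z_s)_+$ is subharmonic there. As $\|z_s\|_{L^2}\le Cs$, we get $z_s\le Cs$ in $B_{3R}$. Hence $\ee\cdot\nabla u\ge-C$ in $\Omega\cap B_{3R}$. For $A$ large, the function
\[
h=u+\frac{|x|^2}{2n}+A\,\ee(x_0)\cdot x
\]
is therefore harmonic in $\Omega\cap B_{3R}$, with $w=\ee\cdot\nabla h\ge1$.

\smallskip\noindent\emph{Step 2: A slowly growing subharmonic function.}
We claim that there are a weight $\Phi$ with
\begin{equation}\label{slow}
\Phi(\Theta)\in L^1(\sigma),\qquad\Phi(2+s^2)\le C\Phi(s),\qquad\Phi(s)\le C(1+s),
\end{equation}
and a continuous subharmonic function $F$ in $\Omega\cap B_{3R}$, such that $F\le C\Phi(|\nabla u|)$ and $\nabla u$ is bounded on each sublevel set of $F$.

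If $n=3$, take $\Phi(s)=\log(e+s)$ and $F=\log(|\nabla h|^3/w^2)+C|x|^2$. The claim follows from Lemma~\ref{3d}, since $1\le w\le C|\nabla h|$.

If $n=2$, since $\Theta$ is finite $\sigma$-a.e., we can choose $a_1\ge2$ and $a_{k+1}\ge2+a_k^2$ such that $\int\min\{1,\Theta/a_k\}\,d\sigma\le2^{-k}$. Viewing $\ee$ as a complex number, the function $\zeta=\ee\,(\partial_1h-i\partial_2h)$ is holomorphic, with real part $w$. Set
\[
\Phi(s)=1+\sum_k\min\{1,s/a_k\},\qquad F=\sum_k{\rm Re}\,\frac{\zeta}{\zeta+a_k}.
\]
Then $\Phi(s)$ is comparable to $1+\#\{k:a_k\le s\}$, and \eqref{slow} follows. The $k$-th term of $F$ is harmonic and lies between $(1-a_k/|\zeta|)_+$ and $\min\{1,|\zeta|/a_k\}$. This proves the claim.

\smallskip\noindent\emph{Step 3: Conclusion.}
Let $V=(F-L)_+$, with $L\ge0$ so large that $V=0$ where $|\nabla u|\le K_0$. By \eqref{slow}, $V\in L^1(\Omega\cap B_{3R})$. For small $s$, the function $V_s=V\circ\pi_s$ is continuous and subharmonic in $U_s\cap B_{5R/2}$. Let $0\le\eta_s\le1$ be continuous, compactly supported in this set, and equal to $1$ near $\overline\Omega\cap\overline B_{2R}$. Choose $r_s\in(3R/2,2R)$ such that $\int_{\partial B_{r_s}}\eta_sV_s\le C$, and let $H_s$ be the harmonic function in $B_{r_s}$ with boundary values $\eta_sV_s$. Then $H_s\ge0$, and $H_s\le C_2$ in $B_R$, with $C_2$ independent of $s$.

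The function $(V_s-H_s)_+$, extended by zero outside $B_{r_s}$, is continuous and subharmonic in a neighborhood of $\overline\Omega$. By Lemma~\ref{basic}(3), for $0<t\le1$,
\[
\int_{B_R\cap\{u>2t\}}(V_s-C_2)_+\,dx\le\frac1t\int_{B_{2R}\cap\{t<u<2t\}}V_s|\nabla u|^2\,dx .
\]
Distinguishing the cases $a\le b^2$ and $a>b^2$, we see from \eqref{slow} that
\[
\Phi(a)b^2\le C\big(1+a^2+\Phi(b)b^2\big).
\]
With $a=|\nabla u|\circ\pi_s$ and $b=|\nabla u|$, this shows that the integrands $V_s|\nabla u|^2$ are uniformly integrable on $B_{2R}\cap\{t<u<2t\}$. Letting $s\to0$, we obtain
\[
\int_{B_R\cap\{u>2t\}}(V-C_2)_+\,dx\le CI(t).
\]
By Lemma~\ref{flux}, $V\le C_2$ in $\Omega\cap B_R$, so $\nabla u$ is bounded there.
\end{proof}

\section{Proof of Theorem~\ref{flex}}\label{sec:flex}

We call a bounded smooth domain $D$ \emph{admissible} if $X_D:=\log|\nabla u_D|>0$ on $\partial D$, and we set
\[
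\mu_D=e^{X_D}\Hn|_{\partial D}=\Delta u_D+\mathbf 1_D,\qquad\text{so that}\qquad\mu_D(\R^n)=|D| .
\]
We shall corrugate $\partial D$ infinitely many times. Along the process, $X_D$ behaves like a positive supermartingale with respect to $\mu_D$, and it is driven to zero.

\subsection{The periodic problem}
Let $\T=(\R/2\pi\mathbb Z)^{n-1}$, and let $\langle\cdot\rangle$ denote the mean over $\T$. Given $H\in C^\infty(\T)$, let $U_H$ be the harmonic function in $\{(s,z)\in\R^{n-1}\times\R:z>H(s)\}$ which vanishes on the boundary and for which $U_H-z$ is bounded. It is unique by the Phragm\'en--Lindel\"of principle, hence periodic, and the derivatives of $U_H-z$ decay exponentially as $z\to\infty$. Define
\[
\ell_H(s)=\log|\nabla U_H|(s,H(s)),\qquad j_H=\sqrt{1+|\nabla H|^2},\qquad\E_H[f]=\langle f\,e^{\ell_H}j_H\rangle .
\]
By the divergence theorem, $\E_H[1]=1$. Inside $\E_H$ we write $\ell,j$ for $\ell_H,j_H$. We use the two profiles
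\[
H^1=\cos s_1,\qquad H^2=-\cos s_1-\cos s_2-\cos(s_1+s_2)\quad(n\ge3).
\]

\begin{lem}\label{cell}
There are $C_0\ge1$ and $0<a_0\le1/(2C_0)$ such that, for $H=aH^d$ with $d\in\{1,2\}$ and $0\le a\le a_0$,
\[
|\ell_H|\le C_0a,\qquad j_H\le1+C_0a^2,\qquad\E_H[e^{-\ell}]=\langle j_H\rangle\ge1+a^2/C_0 .
\]
Moreover, $\E_H[\ell]=0$ if $d=1$, and $\E_H[\ell]\le-a^3/C_0$ if $d=2$.
\end{lem}

\begin{proof}
The bounds on $j_H$ are clear. Let
\[
w_1=e^{-z}\cos s_1,\qquad w_2=e^{-z}\cos s_2,\qquad w_3=e^{-\sqrt2z}\cos(s_1+s_2),
\]
and put $w=w_1$ if $d=1$, and $w=-w_1-w_2-w_3$ if $d=2$. Write $U=U_H$. The bounded harmonic function $U-z+aw$ has boundary values $O(a^2)$ in $C^3$. By the maximum principle, Schauder estimates, and Fourier expansion, it is $O(a^2)$, and its first and second derivatives are $O(a^2e^{-z})$. In particular $|\ell_H|\le Ca$, and $\partial_zU>0$ for small $a$. Green's identity gives
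\[
\E_H[\ell]=\Big\langle\int_H^\infty U\,\Delta\log|\nabla U|\,dz\Big\rangle .
\]

If $d=1$, then $U$ depends on two variables, so $\log|\nabla U|$ is harmonic and $\E_H[\ell]=0$.

If $d=2$, then $U$ depends on three variables, and \eqref{gauss} reads $\Delta\log|\nabla U|=-2\mathcal K$, where $\mathcal K$ is the Gauss curvature of the level surfaces. These are graphs over a two-dimensional torus. By the Gauss--Bonnet theorem and the coarea formula, $U\mathcal K|\nabla U|$ has integral zero. Hence
\[
\E_H[\ell]=2\Big\langle\int_H^\infty U\mathcal K\,(|\nabla U|-1)\,dz\Big\rangle=-2a^3\int_0^\infty z\,\big\langle\partial_zw\,\det D^2_{s_1,s_2}w\big\rangle\,dz+O(a^4).
\]
Here $\det D^2_{s_1,s_2}w=w_1w_2+w_1w_3+w_2w_3$ and $\partial_zw=w_1+w_2+\sqrt2\,w_3$. With $\kappa=2+\sqrt2$, the mean of their product is $\frac\kappa4e^{-\kappa z}$. Thus $\E_H[\ell]=-\frac{a^3}{2\kappa}+O(a^4)$.
\end{proof}

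For $X>0$ let $a(X)=a_0\min\{1,X\}$. We choose a profile $H_X$ according to one of two rules:
\begin{itemize}
\item \emph{Rule I:} $H_X=a(X)H^1$.
\item \emph{Rule II} (for $n\ge3$): $H_X=a(X)H^1$ if $X<1$, and $H_X=a_0H^2$ if $X\ge1$.
\end{itemize}
In both cases $|\ell_{H_X}|\le\frac12\min\{1,X\}$.

\begin{lem}\label{lyap}
For each rule there are a continuous increasing function $\Xi(X)\ge1+X$ and $\eta\ge0$ such that
\begin{equation}\label{super}
\E_{H_X}[\Xi(X+\ell)]\le\E_{H_X}[j^\eta\,\Xi(X+\ell)]\le\Xi(X)\qquad\text{for all }X>0.
\end{equation}
For Rule II one can take $\eta>0$ and $\Xi(X)\ge c\,e^{pX}$, with $c,p>0$.
\end{lem}

\begin{proof}
For Rule I take $\Xi(X)=1+X$ and $\eta=0$. For Rule II let $p=a_0^3/(2C_0)$ and
\[
\Xi(X)=2-e^{-X}+G(X),\qquad G(X)=\int_0^Xe^{p(s-2)_+}\,ds .
\]
If $X<1$, then $G$ is linear on the range of $X+\ell$, and Lemma~\ref{cell} gives
\[
\E_{H_X}[\Xi(X+\ell)]\le\Xi(X)-a(X)^2/(eC_0).
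\]
If $X\ge1$, Taylor's formula gives $G(X+\ell)\le G(X)+G'(X)(\ell+p)$, whence
\[
\E_{H_X}[\Xi(X+\ell)]\le\Xi(X)-pG'(X).
\]
Since $\Xi$ and $G'$ are comparable to $e^{pX}$, in both cases $\E_{H_X}[\Xi(X+\ell)]\le(1-c\,a(X)^2)\,\Xi(X)$ for some $c\in(0,1)$. As $j^\eta\le1+C_0\eta\,a(X)^2$ for $\eta\le1$, we can take $\eta=c/C_0$.
\end{proof}

\subsection{One corrugation}
Fix one of the two rules. We speak of the \emph{star-shaped case} when $D$ is strictly star-shaped and either $n\ge3$ with Rule I, or $n\ge4$ with Rule II. In that case we let $R_D$ be the radial function of $D$, and
\[
J_D=R_D^{n-2}\sqrt{R_D^2+|\nabla R_D|^2}=\frac{|x|^n}{|x\cdot\nu|}
\]
the area element of $\partial D$ over $\Sph$. We regard $J_D$ as a function on $\Sph$ or on $\partial D$.

\begin{prop}\label{corr}
Let $D$ be admissible, $\Sigma=\partial D$, and $X=X_D$. There are $\rho(D)>0$ and smooth diffeomorphisms $T_m$ of $\R^n$, equal to the identity outside a compact set, such that the domains $D^m=T_m(D)$ are admissible and the following hold. Here $j_m$ is the tangential Jacobian of $T_m$ on $\Sigma$.
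\begin{enumerate}
\item[(1)] $T_m\to{\rm id}$ and $u_{D^m}\to u_D$ uniformly.
\item[(2)] For every continuous $f:\Sigma\times(0,\infty)^2\to\R$,
\[
\int_\Sigma f\big(y,X_{D^m}(T_my),j_m(y)\big)\,d(T_m^{-1})_\#\mu_{D^m}\to\int_\Sigma\E_{H_{X(y)}}\big[f(y,X(y)+\ell,j)\big]\,d\mu_D .
\]
\item[(3)] $\mu_{D^m}(B_r(T_my))\le C(n)\,e^{X(y)}r^{n-1}$ for $y\in\Sigma$ and $r\le\rho(D)$.
\item[(4)] In the star-shaped case, $D^m$ is strictly star-shaped and $J_{D^m}\circ T_m=j_mJ_D+o(1)$ uniformly on $\Sigma$. Uniformly on $\Sph$, we have $R_{D^m}\to R_D$ and $J_D-o(1)\le J_{D^m}\le3J_D$.
\end{enumerate}
\end{prop}

\begin{proof}
For large $m$, choose finitely many disjoint compact sets $K_i\subset\Sigma$ of diameter less than $1/m$, each contained in $\{X<1\}$ or in $\{X\ge1\}$, which cover $\Sigma$ up to a set of area $1/m$. Take smooth $\zeta_i:\Sigma\to[0,1]$, equal to $1$ on $K_i$, with disjoint supports of diameter less than $2/m$. Pick $y_i\in K_i$ and an orthonormal basis $\tau^i_1,\dots,\tau^i_{n-1}$ of $T_{y_i}\Sigma$. In the star-shaped case we take $\tau_1^i$, and for Rule II also $\tau_2^i$, orthogonal to $y_i$; the restriction on $n$ makes this possible. Put $L_ix=(\tau^i_k\cdot x)_{k\le n-1}$, $H_i=H_{X(y_i)}$, and
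\[
T_my=y+\frac1N\sum_i\zeta_i(y)\,H_i(NL_iy)\,\nu(y)\qquad\text{for }y\in\Sigma .
\]
Here $N=N_m\ge m$ is so large that $|\nabla^k\zeta_i|\le N^k/m$ for $k=1,2,3$; one more condition on $N$ is imposed below. We extend $T_m$ to a diffeomorphism of $\R^n$ by moving points along the normal segments of a fixed tubular neighborhood, so that $|T_m-{\rm id}|\le C/N$.

Let $\tilde u$ be a smooth extension of $u_D|_{\overline D}$. Then $|\Delta\tilde u+1|\le C/N$ in $D^m$ and $|\tilde u|\le C/N$ on $\partial D^m$. By the maximum principle,
\begin{equation}\label{close}
|u_{D^m}-\tilde u|\le C/N\qquad\text{in }D^m,
\end{equation}
which gives (1).

We claim that, uniformly in $y\in\Sigma$ as $m\to\infty$,
\begin{equation}\label{asym}
X_{D^m}(T_my)=X(y)+\ell_{\zeta_i(y)H_i}(NL_iy)+o(1),\qquad j_m(y)=j_{\zeta_i(y)H_i}(NL_iy)+o(1),
\end{equation}
where $y\in\supp\zeta_i$; outside the supports the profile is zero. The second formula follows by differentiating $T_m$. For the first, take any points $y^m\in\Sigma$. Along a subsequence, $y^m\to y$, the bases converge, $\zeta_i(y^m)H_i\to H$, and $NL_iy^m\to s_0$ in $\T$. In the limiting coordinates, the domains $N(D^m-y^m)$ converge locally in $C^3$ to $\{z>H(s_0+s)\}$. By \eqref{close} and Schauder estimates, a subsequence of $Nu_{D^m}(y^m+\cdot/N)$ converges locally in $C^1$ up to the boundary. The limit is harmonic, vanishes on the boundary, and differs from $e^{X(y)}z$ by a bounded function. So it equals $e^{X(y)}U_H(s_0+s,z)$. The same compactness argument shows that $\ell_{aH^d}(s)$ is continuous in $(a,s)$, and \eqref{asym} follows.

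After discarding finitely many $m$, \eqref{asym} and Lemma~\ref{cell} give
\[
X/3\le X_{D^m}\circ T_m\le X+1,\qquad1-o(1)\le j_m\le2 .
\]
In particular $D^m$ is admissible, and $(T_m^{-1})_\#\mu_{D^m}\le2e\,\mu_D$. On $\partial D^m$ the map $T_m^{-1}$ is the nearest point projection onto $\Sigma$, which is $2$-Lipschitz near $\Sigma$. Thus $\mu_{D^m}(B_r(T_my))\le2e\,\mu_D(B_{2r}(y))$, and (3) follows from the smoothness of $\Sigma$ and $X$.

For fixed $m$, the map $L_i$ is a chart of $\Sigma$ near $K_i$. By the Riemann--Lebesgue lemma, the image of $\mu_D|_{K_i}$ under $y\mapsto(y,NL_iy)\in\Sigma\times\T$ converges weakly, as $N\to\infty$, to the product of $\mu_D|_{K_i}$ with the normalized Lebesgue measure. We take $N_m$ so large that the sum over $i$ of the images of $\mu_D|_{K_i}$ under
\[
y\mapsto\big(y,\ \ell_{H_i}(NL_iy),\ j_{H_i}(NL_iy)\big)
\]
is within $1/m$ of its limit in the bounded Lipschitz distance. By \eqref{asym}, the density of $(T_m^{-1})_\#\mu_{D^m}$ with respect to $\mu_D$ equals $(e^{\ell_{H_i}}j_{H_i})(NL_iy)+o(1)$ on $K_i$. Since $H_i-H_{X(y)}\to0$ uniformly for $y\in K_i$, we obtain (2).

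Finally, the inner normal of $D^m$ satisfies
\[
j_m(y)\,\nu_{D^m}(T_my)=\nu(y)-\zeta_i(y)\sum_k\partial_kH_i(NL_iy)\,\tau^i_k+o(1).
\]
In the star-shaped case the sum is orthogonal to $y_i$. Therefore $j_m(y)\,T_my\cdot\nu_{D^m}(T_my)=y\cdot\nu(y)+o(1)$. Together with the uniform continuity of $R_D$ and $J_D$, this gives (4).
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{flex}]
We use Rule II when (a) is required, and Rule I otherwise. The domain $D_0=D$ is admissible. Given $D_k$, let $S_k$ be one of the maps $T_m$ of Proposition~\ref{corr}, with $m$ large, and set $D_{k+1}=S_k(D_k)$. At each step we impose finitely many conditions, all of which hold for large $m$. Write $\Psi_k=S_{k-1}\circ\dots\circ S_0$, $u_k=u_{D_k}$, and $\mu_k=\mu_{D_k}$.

By Proposition~\ref{corr}(1), we can make $\|S_k-{\rm id}\|_\infty$ and $\|u_{k+1}-u_k\|_\infty$ decay as fast as we wish. Then $\Psi_k$ and $\Psi_k^{-1}$ converge uniformly, so $\Psi=\lim\Psi_k$ is a homeomorphism, and $u_k\to u$ uniformly. Let $\Omega=\Psi(D)$. The set $\Omega\triangle D_k$ lies within distance $\|\Psi-\Psi_k\|_\infty$ of $\partial D_k$. Hence we can ensure that
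\begin{equation}\label{eps}
\|\Psi-\Psi_k\|_\infty+\|u-u_k\|_\infty+|\Omega\triangle D_k|\le\ez_k,
\end{equation}
where $\ez_k\in(0,2^{-k}\ez]$ may be chosen freely once $D_0,\dots,D_k$ are known.

Since $\int|\nabla u_k|^2=\int u_k\le C$, we have $u\in W^{1,2}(\R^n)$. Also $u$ is continuous and vanishes outside $\Omega$, so $u\in W^{1,2}_0(\Omega)$. Moreover $\mu_k\rightharpoonup\mu:=\Delta u+\mathbf 1_\Omega$, and $\mu(\R^n)=|\Omega|$.

\smallskip\noindent\emph{Step 1: A maximal inequality.}
We adapt the proof of Doob's inequality. On $\partial D$ define
\[
\hat\mu_k=(\Psi_k^{-1})_\#\mu_k,\qquad X_k=X_{D_k}\circ\Psi_k,\qquad Y_k=\Xi(X_k),\qquad Z_k=\max_{i\le k}Y_i .
\]
For an integer $\lambda\ge1$, let $\vartheta_\lambda(Z)=\min\{1,(Z/\lambda-1)_+\}$ and
\[
b_\lambda(Y,Z)=\lambda\,\vartheta_\lambda(Z)+(1-\vartheta_\lambda(Z))\,Y .
\]
If $\vartheta_\lambda(Z_{k+1})>\vartheta_\lambda(Z_k)$, then $Y_{k+1}=Z_{k+1}>\lambda$. Hence $b_\lambda(Y_{k+1},Z_{k+1})\le b_\lambda(Y_{k+1},Z_k)$. By Proposition~\ref{corr}(2) and \eqref{super}, we can therefore require that
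\[
\int b_\lambda(Y_{k+1},Z_{k+1})\,d\hat\mu_{k+1}\le\int b_\lambda(Y_{k+1},Z_k)\,d\hat\mu_{k+1}\le\int b_\lambda(Y_k,Z_k)\,d\hat\mu_k+2^{-k}
\]
for all $\lambda$. These are finitely many conditions, because $\vartheta_\lambda(Z_k)\equiv0$ for large $\lambda$. Since $b_\lambda(Y_0,Z_0)\le Y_0$, all these integrals are bounded independently of $k$ and $\lambda$. In particular,
\begin{equation}\label{doob}
\hat\mu_k(\{Z_k>2\lambda\})\le C/\lambda,\qquad\int X_k\,d\hat\mu_k\le\int Y_k\,d\hat\mu_k\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: The limit solves \eqref{weak}.}
By Proposition~\ref{corr}(2) with $f(y,X,j)=e^{-X}$, and Lemma~\ref{cell}, we can require that
\[
P(D_{k+1})\ge P(D_k)+\frac1{C_0}\int a(X_k)^2e^{-X_k}\,d\hat\mu_k-2^{-k}.
\]
Since $P(D_k)\le|D_k|\le C$, these integrals tend to zero. So $\hat\mu_k(\{\delta<X_k<1/\delta\})\to0$ for each $\delta>0$. By \eqref{doob},
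\[
0\le|D_k|-P(D_k)=\int(1-e^{-X_k})\,d\hat\mu_k\le C\delta+o(1).
\]
Thus $P(D_k)\to|\Omega|$.

As $\Hn|_{\partial D_k}\le\mu_k$, the set $\Omega$ has finite perimeter and $\sigma\le\mu$. On the other hand, the perimeter is lower semicontinuous at $D_k$ with respect to $L^1$ convergence. So, for $\ez_k$ small, \eqref{eps} implies $P(\Omega)\ge P(D_k)-2^{-k}$. Hence $\sigma(\R^n)\ge|\Omega|=\mu(\R^n)$. Therefore $\sigma=\mu$, which is \eqref{weak}.

Next, cover $\partial D_k$ by open sets $O_i$ of diameter less than $2^{-k}$, such that
\[
\sum_i\omega_{n-1}({\rm diam}\,O_i/2)^{n-1}\le P(D_k)+2^{-k}.
\]
For $\ez_k$ small they also cover $\partial\Omega$. So $\Hn(\partial\Omega)\le P(\Omega)$, that is, $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$.

\smallskip\noindent\emph{Step 3: Density estimates.}
Once $D_k$ is known, choose $r_k\le\min\{r_{k-1}/2,\rho(D_k)/3\}$, with $r_{-1}=1$, such that $\psi\ge\max e^{X_k}$ on $(0,r_k]$. Then take $\ez_k\le r_k^{n-1}$. Let $y\in\partial D$ and $r_{k+1}\le r\le r_k$. We test
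\[
\sigma-\mu_{k+1}=\Delta(u-u_{k+1})+\mathbf 1_\Omega-\mathbf 1_{D_{k+1}}
\]
with a cutoff function between $B_r(\Psi y)$ and $B_{2r}(\Psi y)$. By \eqref{eps} and Proposition~\ref{corr}(3),
\[
\sigma(B_r(\Psi y))\le\mu_{k+1}(B_{3r}(\Psi_{k+1}y))+C\ez_{k+1}\le Ce^{X_k(y)}r^{n-1}.
\]
For $r\ge r_0$ we simply use that $\sigma$ is finite. This proves \eqref{gauge}, and shows that
\begin{equation}\label{ThetaX}
\Theta(\Psi y)\le C\sup_ke^{X_k(y)} .
\end{equation}
Now $\hat\mu_k\rightharpoonup\hat\mu=(\Psi^{-1})_\#\sigma$, and the sets $\{Z_i>2\lambda\}$ are open in $\partial D$ and increase with $i$. So \eqref{doob} gives $\hat\mu(\{Z_i>2\lambda\})\le C/\lambda$ for each $i$, and then
\[
\hat\mu\big(\{\sup\nolimits_k\Xi(X_k)>2\lambda\}\big)\le C/\lambda .
\]
By \eqref{ThetaX} and Lemma~\ref{lyap}, this implies \eqref{weakL1} for both rules, and (a) for Rule II.

\smallskip\noindent\emph{Step 4: The star-shaped case.}
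Write $R_k=R_{D_k}$ and $J_k=J_{D_k}$. By Proposition~\ref{corr}(4), we can require that $R_k$ converges uniformly to some $R>0$, that $\|R-R_k\|_\infty\le\ez_k$, and that
\[
J_k-2^{-k}\le J_{k+1}\le3J_k\qquad\text{on }\Sph .
\]
Then $R$ is the radial function of $\Omega$. The sequence $J_k-2^{1-k}$ is nondecreasing, and $\int_{\Sph}J_k=P(D_k)\le C$. Hence $\sup_kJ_k\in L^1(\Sph)$. Since $|\nabla R_k|\le CJ_k$, the gradients $\nabla R_k$ are uniformly integrable, and $R\in W^{1,1}(\Sph)$.

In Step 3 we may also ask that $\psi\ge\max J_k$ on $(0,r_k]$. If $r=|\theta-\theta'|\in[r_{k+1},r_k]$, then
\[
|R(\theta)-R(\theta')|\le Cr\max J_{k+1}+2\ez_{k+1}\le Cr\,\psi(r).
\]
The same bound is trivial for $r\ge r_0$, so (b) holds.

Finally, let $n\ge4$ and use Rule II. By Proposition~\ref{corr}(2), Proposition~\ref{corr}(4), and \eqref{super}, we can require that $\int J_k^\eta\,\Xi(X_{D_k})\,d\mu_k$ increases by at most $2^{-k}$ at step $k$. Then
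\[
\int_{\Sph}J_k^{1+\eta}\,d\Hn=\int_{\partial D_k}J_k^\eta\,d\Hn\le\int J_k^\eta\,\Xi(X_{D_k})\,d\mu_k\le C,
\]
so $R\in W^{1,1+\eta}(\Sph)$. Replacing $p$ by $\min\{p,\eta\}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001), 39--92.

\bibitem{DHN} G. De Philippis, J. Hirsch, M. Nahon, \emph{Optimal regularity for vectorial, higher order and non-minimizing Bernoulli problems}, arXiv:2609.12180.

\bibitem{DR} J. Domingo-Pasarin, X. Ros-Oton, \emph{Regularity of Lipschitz free boundaries for weak solutions of Alt-Caffarelli type problems}, arXiv:2601.20493.

\bibitem{DZ} H. Dong, Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem within Lipschitz domains}, arXiv:2509.05155.

\bibitem{DSS} P. Duren, H. Shapiro, A. Shields, \emph{Singular measures and domains not of Smirnov type}, Duke Math. J. 33 (1966), 247--254.

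\bibitem{FZ1} A. Figalli, Y. R.-Y. Zhang, \emph{Serrin's overdetermined problem in rough domains}, arXiv:2407.02293.

\bibitem{FZ2} A. Figalli, Y. R.-Y. Zhang, \emph{An anisotropic Serrin's problem in general domains}, arXiv:2603.06119.

\bibitem{KL} M. Keldysh, M. Lavrentiev, \emph{Sur la repr\'esentation conforme des domaines limit\'es par des courbes rectifiables}, Ann. Sci. \'Ecole Norm. Sup. 54 (1937), 1--38.

\bibitem{LV1} J. L. Lewis, A. Vogel, \emph{On pseudospheres}, Rev. Mat. Iberoamericana 7 (1991), 25--54.

\bibitem{LV2} J. L. Lewis, A. Vogel, \emph{A symmetry theorem revisited}, Proc. Amer. Math. Soc. 130 (2002), 443--451.

\bibitem{M} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{P} J. Prajapat, \emph{Serrin's result for domains with a corner or cusp}, Duke Math. J. 91 (1998), 29--31.

\bibitem{S} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

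\bibitem{SW} E. M. Stein, G. Weiss, \emph{On the theory of harmonic functions of several variables. I}, Acta Math. 103 (1960), 25--62.

\bibitem{V} A. Vogel, \emph{Symmetry and regularity for general regions having a solution to certain overdetermined boundary value problems}, Atti Sem. Mat. Fis. Univ. Modena 40 (1992), 443--484.

\bibitem{We} H. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\bibitem{Wo} T. Wolff, \emph{Counterexamples with harmonic gradients in $\R^3$}, in: Essays on Fourier analysis in honor of Elias M. Stein, Princeton University Press, 1995, 321--384.

\bibitem{Z} Y. R.-Y. Zhang, \emph{Serrin's overdetermined theorem and weak Bernoulli laws without Alt--Caffarelli regularity}, arXiv:2605.02034.

\end{thebibliography}

\end{document}
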